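# Sharper Approximation Bounds for Fault-Tolerant Committee Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sonar, Suri and Xue introduced a model of committee selection in which up to $f$ candidates fail and failed members may then be replaced. They gave a 5-approximation for choosing the best committee, and 3-approximations for repairing and for evaluating a given one. We show the following. (1) In every metric space, one committee is a 3-approximation for all $f$ at once, and the factor 3 is optimal for all three problems. (2) In the Euclidean plane, choosing the best committee is NP-hard to approximate within $1+\sqrt3-\varepsilon$, for every fixed $f\ge2$. (3) In Euclidean space of any dimension, repair and evaluation admit $(1+\sqrt3)$-approximations. The same ratio is attainable for committee design, either in time $9^k\cdot\mathrm{poly}$ or in polynomial time with $\lfloor 4k/3\rfloor$ members. (4) In fixed dimension, there are bicriterion approximation schemes that give a guarantee to every voter.

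## 1 Introduction and Problem Statement

In a spatial election, voters and candidates are points, and a committee is good if every voter has a member nearby. Members may become unavailable after the election. Sonar, Suri and Xue [12] asked how to choose a committee that can be repaired well when only the vacated seats may be refilled. We study how well their problems can be approximated.

Let $V$ be a set of $n$ voters and $C$ a set of $m$ candidates in a metric space. Candidates may share a location. The *score* of a committee $T\subseteq C$ is $\sigma(T)=\max_{v\in V}\mathrm{dist}(v,T)$. Given a failing set $J\subseteq C$, a *replacement* is a set $R\subseteq C\setminus J$ with $|R|\le|T\cap J|$. The *fault-tolerance score* is
$$\sigma_f(T)=\max_{|J|\le f}\ \min_R\ \sigma\big((T\setminus J)\cup R\big).$$
There are three problems.

> **Optimal Replacement Problem (ORP).** Given $T$ and $J$, find a replacement minimizing $\sigma((T\setminus J)\cup R)$.
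>
> **Fault-Tolerance Score (FTS).** Given $T$ and $f$, compute $\sigma_f(T)$.
>
> **Optimal Fault-Tolerant Committee (OFTC).** Given $k$ and $f$, find $T$ with $|T|\le k$ minimizing $\sigma_f(T)$.

We assume $1\le k\le m$ and $0\le f<m$, and write $\mathrm{opt}_f$ for the optimum of OFTC. Every finite score is one of the $nm$ voter–candidate distances. Throughout,
$$\alpha=1+\sqrt3\approx2.732 .$$

### 1.1 Our Results

For OFTC, [12] gives a 5-approximation in $O(nmk)$ time and a 3-approximation in $O(n^2m^{2f+2})$ time. We give a 3-approximation in $O(k(n+m))$ time that does not even read $f$. In general metrics this ratio is optimal.

In Euclidean space we prove that OFTC is hard to approximate below $\alpha$, already in the plane. The best previous bound we know is $\sqrt7\approx2.646$, inherited from the fault-free problem. On the algorithmic side, we characterize the edge covers that survive failures, and use this to reach the ratio $\alpha$.

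| | Ratio in [12] | General metrics | Euclidean space |
|---|---|---|---|
| ORP | 3 | 3 is optimal (Theorem 3) | $\alpha$ (Theorem 8) |
| FTS | 3 | 3 is optimal (Theorem 3) | $\alpha$ (Theorem 10) |
| OFTC | 5; 3 for constant $f$ | 3, and this is optimal (Theorems 2, 3) | NP-hard below $\alpha$ (Theorem 4); $\alpha$ in time $9^k\cdot\mathrm{poly}$, or with $\lfloor4k/3\rfloor$ members (Theorem 12) |

The approximation scheme of [12] gives no guarantee to an $\varepsilon$ fraction of the voters. Theorem 14 removes this exception in two different ways.

One gap remains. For polynomial-time algorithms restricted to $k$ members, we show only that the best Euclidean ratio for OFTC with $f\ge2$ lies between $\alpha$ and $3$. We conjecture that it equals $\alpha$, but we have not proved this.

### 1.2 Related Work

For $f=0$, OFTC is the $k$-supplier problem, whose optimal ratio in general metrics is 3 [7]. In Euclidean space, Feder and Greene [4] proved hardness below $\sqrt7$, and Nagarajan, Schieber and Shachnai [11] gave an $\alpha$-approximation through edge covers. That algorithm has been extended to priorities and outliers [1, 9]. A different notion of fault tolerance assigns each client to several open facilities in advance [2, 3, 8]. It does not allow replacements.

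We borrow several tools. Farthest-first traversal is due to Gonzalez [5]. The graph in Section 3.2 is that of [11], and Theorem 8 is a direct application of their algorithm. Wires of alternating clients and suppliers go back to [4], while our vertex gadget relies on failures. Lemma 1(a), the lower bounds in (1), and the combination of small cells with shifting [6] are from [12].

## 2 Fault-Tolerant Committees in Metric Spaces

Let $\lambda_f$ be the largest distance from a voter to its $(f+1)$-th closest candidate. Considering the empty failing set, and the failure of one voter's $f$ closest candidates, gives
$$\sigma_f(T)\ge\lambda_f\quad\text{and}\quad \mathrm{opt}_f\ge\max(\mathrm{opt}_0,\lambda_f).\tag{1}$$

A *request* is a pair $(v,s)$ of a voter and a radius. A committee $T$ *protects* a set of requests if, for every $J$ with $|J|\le f$, some replacement $R$ satisfies $\mathrm{dist}(v,(T\setminus J)\cup R)\le s$ for all of them. It protects $X\subseteq V$ *at radius $s$* if it protects $X\times\{s\}$.

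**Lemma 1.**

(a) *If disjoint committees $T_1,T_2$ protect $D_1,D_2$, then $T_1\cup T_2$ protects $D_1\cup D_2$.*

(b) *Let $T$ protect $D$, let $w\in V$, and let $s\ge\lambda_f$. After adding to $T$ a candidate of $C\setminus T$ closest to $w$ (if $T\ne C$), the committee protects $D\cup\{(w,s)\}$.*

(c) *Let $T$ protect $X$ at radius $s$, and let $N(X)$ be the set of candidates within $s$ of some voter of $X$. Then $T\cap N(X)$ protects $X$ at radius $s$.*

*Proof.* (a) Take the union of the two replacements.

(b) Suppose the added candidate is within $s$ of $w$. Then it protects $(w,s)$ by itself, because some candidate within $s$ of $w$ always survives, and (a) applies. Otherwise, all of the at least $f+1$ candidates within $s$ of $w$ already belong to $T$, and one of them survives.

(c) Given $J$, take the replacement for $T$ under the failing set $J\cap N(X)$. Discard its elements outside $N(X)$. What remains avoids $J$, has size at most $|T\cap N(X)\cap J|$, and completes the cover of $X$. ∎

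### 2.1 One Committee for Every Number of Faults

Choose a voter $w_1$ arbitrarily, and let $w_{i+1}$ be a remaining voter farthest from $\{w_1,\dots,w_i\}$. For $i=1,\dots,\min(k,n)$, add to $T$ the candidate closest to $w_i$ **among those not yet in $T$**.

**Theorem 2.** *This algorithm runs in $O(k(n+m))$ time. Its output satisfies, for every $f$,*
$$\sigma_f(T)\le2\,\mathrm{opt}_0+\lambda_f\le3\,\mathrm{opt}_f .$$

*Proof.* Each round takes $O(n+m)$ time if we maintain every voter's distance to the set $W$ of chosen voters. Let $\rho=\max_v\mathrm{dist}(v,W)$ at the end.

If $\rho>0$, then $W$ and a farthest voter form $k+1$ voters with pairwise distances at least $\rho$. Two of them have the same closest member in an optimal fault-free committee. Hence $\rho\le2\,\mathrm{opt}_0$.

By repeated use of Lemma 1(b), $T$ protects $W$ at radius $\lambda_f$. It therefore protects $V$ at radius $\rho+\lambda_f$. Now apply (1). ∎

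### 2.2 Optimality of the Factor 3

**Theorem 3.** *In general metrics, ORP, FTS and OFTC are NP-hard to approximate within $3-\varepsilon$. For OFTC this holds for every fixed $f$.*

*Proof.* We adapt the standard reduction for $k$-supplier. Given a Hitting Set instance with budget $k$, create a voter for each set and a candidate for each element. A voter and a candidate are at distance 1 if the set contains the element, and at distance 3 otherwise. All other distances are 2. This is a metric.

For OFTC, use $f+1$ copies of each candidate. For ORP and FTS, instead add $k$ candidates at distance 1 from all voters. Let them form $T$, and take $J=T$ or $f=k$, respectively. In FTS, every failing set other than $T$ leaves score 1.

In all three cases the optimum is 1 if a hitting set of size at most $k$ exists, and 3 otherwise. ∎

## 3 Fault-Tolerant Committees in Multidimensional Space

We now assume that voters and candidates are points of $\mathbb R^d$.

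### 3.1 Hardness Results

**Theorem 4.** *For every fixed $f\ge2$ and $\varepsilon>0$, it is NP-hard to approximate OFTC in the Euclidean plane within $1+\sqrt3-\varepsilon$.*

We reduce from the following NP-complete problem [10]: given a cubic planar graph $H$ and an integer $q$, does $H$ have an independent set of size $q$? We also use the fact that a planar graph of maximum degree at most 4 can be drawn in polynomial time on a grid of polynomial size, with its edges as internally disjoint grid paths [13]. Fix such a drawing of $H$ and scale it by $10^4$.

**Vertex gadgets.** Take a vertex of $H$ as the origin. Let $u_1,u_2,u_3$ be unit vectors at mutual angles of $120^\circ$. The gadget consists of:

- a voter $p$ at the origin;
- three *inner locations* $c_i=u_i$, holding $1$, $1$ and $f-1$ candidates, so $f+1$ in total;
- three *outer locations* $e_i=\alpha u_i$, holding $f+1$ candidates each;
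- six voters $x_{ij}=c_i+(c_i-c_j)/\sqrt3$, for $i\ne j$.

We call the two voters with first index $i$ *arm $i$*. They lie at $(1+\frac{\sqrt3}2)u_i\pm\frac12u_i^\perp$, where $u_i^\perp$ is a unit normal to $u_i$. Thus they make an angle of $15^\circ$ with $u_i$, and
$$\|x_{ij}-c_i\|=\|x_{ij}-e_i\|=1,\qquad\|x_{ij}-c_j\|=\alpha,\qquad\|x_{ij}-p\|<1.95.\tag{2}$$
The middle equality is the purpose of the gadget. If $c_j$ is the only surviving inner location, it misses a voter on each of the other two arms.

**Edge gadgets.** Each edge of $H$ becomes a polygonal *wire* joining two outer locations. At every vertex, one of the three incident grid paths is perpendicular to the other two, and we point $u_1$ along it.

The vectors $u_2,u_3$ are then $30^\circ$ away from the other two paths. Each of these two wires follows its ray to distance 200 from $p$. It then rejoins its grid path using two segments of length 200 and three turns of $30^\circ$. We also cut every right-angle corner using two segments of length 200 and three turns of $30^\circ$.

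All changes occur within distance 600 of a grid point. Non-consecutive segments of a wire are at least 100 apart. Different wires are more than $\alpha$ apart: near a common gadget, their points are at least $\alpha$ from $p$ and subtend an angle of at least $90^\circ$ there.

Divide each wire into steps. The first and last steps have length exactly 1. Divide each remaining segment into equal steps of length in $[0.95,1]$. Such a segment has length at least 190, so at least four consecutive step counts are available. We can therefore give the wire of edge $g$ exactly $4L_g-2$ steps, for some integer $L_g$.

The division points are alternately locations with $f+1$ candidates and single voters, starting and ending with the outer locations. So the wire has $2L_g$ locations, with a voter between each consecutive pair. Finally, set
$$k=|V(H)|+\sum_g(L_g+1)-q .$$

Call a location *near* a voter if their distance is strictly less than $\alpha$.

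**Lemma 5.** *Only the inner locations of its gadget are near $p$. Only $e_i$ and the inner locations other than $c_j$ can be near $x_{ij}$. Only its two neighboring locations are near a wire voter.*

*Proof.* Every location on a wire is at least $\alpha$ from $p$, which gives the first claim.

For $l\ne i$, the angle between $x_{ij}$ and $e_l$ at $p$ is obtuse, so $\|x_{ij}-e_l\|>\alpha$. Wire locations other than outer ones are at least $\alpha+1.95$ from $p$. Together with (2), this gives the second claim.

A wire voter is at least $\alpha+1$ from $p$, and hence at least $\alpha$ from each inner location. A non-neighboring location on its own wire is at least three steps away. If it lies on the same or a consecutive segment, its distance is at least $2.85\cos15^\circ>2.75>\alpha$. The remaining locations are excluded by the spacing of the wires. ∎

**Lemma 6.** *If $H$ has an independent set $I$ of size $q$, then $\mathrm{opt}_f\le1$.*

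*Proof.* On a wire with an end at a vertex of $I$, choose a candidate at every second location, omitting that end and including the other. This uses $L_g$ members. On any other wire, use $L_g+1$ members: every second location, with both ends included. A failed member can be replaced at its own location. So these members protect, at radius 1, all wire voters and all arms of the gadgets outside $I$.

In a gadget outside $I$, choose one inner candidate. It protects $p$, since one of the $f+1$ inner candidates survives.

In a gadget of $I$, choose one candidate at each $c_i$. If one of the three survives, it covers $p$ and its own arm. Each failed member at $c_i$ is then replaced by a survivor at $e_i$. If all three fail, take a surviving inner candidate, say at $c_l$, together with survivors at the two locations $e_i$ with $i\ne l$. Either way, all seven voters are covered at radius 1.

By Lemma 1(a), the whole committee protects $V$ at radius 1. Its size is $\sum_g(L_g+1)-3q+|V(H)|+2q=k$. ∎

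**Lemma 7.** *From a committee $T$ with $|T|\le k$ and $\sigma_f(T)<\alpha$, one can compute an independent set of $H$ of size at least $q$.*

*Proof.* Call an outer location *vacant* if it holds no member of $T$. Let $s_v$ count the vacant locations of gadget $v$, and let $s_g$ count the vacant ends of wire $g$. Then $\sum_vs_v=\sum_gs_g$. Let $t_v$ count the members at inner locations of $v$, and let $t_g$ count the members on wire $g$. Below, $[\cdot]$ denotes an indicator.

By Lemma 5 with no failures, the occupied locations of wire $g$ form a vertex cover of a path on $2L_g$ vertices. Such a cover has at least $L_g$ elements, and at least $L_g+1$ if it contains both ends. Hence
$$t_g\ge L_g+1-s_g+[s_g=2].\tag{3}$$

In gadget $v$, choose a set $Q$ of $\min(s_v,2)$ indices $i$ for which $e_i$ is vacant, and choose $l\notin Q$. Fail all inner candidates of this gadget except those at $c_l$. This fails at most $f$ candidates.

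By Lemma 5, the only surviving location near $p$ is $c_l$. For $i\in Q$, the only one near $x_{il}$ is $e_i$. The repaired committee must occupy these $1+|Q|$ locations. Each occupant is either a member of $T$ at $c_l$ or replaces a member at one of the other two inner locations. Hence
$$t_v\ge1+|Q|=1+s_v-[s_v=3].\tag{4}$$

Let $A=\{v:s_v=3\}$, and let $e(A)$ be the number of edges of $H$ inside $A$. Each such edge has $s_g=2$. Summing (3) and (4) gives
$$k\ge|T|\ge|V(H)|+\sum_g(L_g+1)-|A|+e(A).$$
So $|A|-e(A)\ge q$. Deleting one endpoint of each edge inside $A$ leaves the required independent set. ∎

*Proof of Theorem 4.* The construction has polynomial size. Move each point by at most $\gamma/2$ to a point with rational coordinates. This changes every score by at most $\gamma$. By Lemmas 6 and 7, an algorithm with ratio below $(\alpha-\gamma)/(1+\gamma)$ finds an independent set of size $q$ whenever one exists. Take $\gamma$ small enough in terms of $\varepsilon$. ∎

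### 3.2 Optimal Replacement Problem

Fix a radius $r$. A set $P$ of voters is *separated* if its pairwise distances exceed $\sqrt3\,r$. No candidate $c$ is within $r$ of three voters $y_1,y_2,y_3$ of a separated set, because
$$\sum_{i<j}\|y_i-y_j\|^2\le3\sum_i\|y_i-c\|^2\le9r^2 .$$

Define a multigraph $G(P,r)$ on $P$. A candidate within $r$ of two voters of $P$ is an edge between them. A candidate within $r$ of exactly one is a loop. If $P$ is a *maximal* separated set, every voter is within $\sqrt3\,r$ of $P$. Covering $P$ at radius $r$ then covers all voters at radius $\alpha r$.

**Theorem 8.** *In every dimension, ORP has a polynomial-time $\alpha$-approximation.*

*Proof.* For each voter–candidate distance $r$, delete the candidates in $J$ and the voters within $r$ of $T\setminus J$. Choose a maximal separated set $P$ of the remaining voters. Accept $r$ if $G(P,r)$ has an edge cover of size at most $|T\cap J|$, which is decided by maximum matching.

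Such a cover is a replacement of score at most $\alpha r$. When $r$ is the optimal score, an optimal replacement provides such a cover. Return the cover for the smallest accepted $r$. ∎

### 3.3 Computing the Fault-Tolerance Score

Although there may be exponentially many failing sets, protecting a separated set has a simple characterization.

Call $S\subseteq P$ *heavy* if it induces a connected subgraph of $G(P,r)$ with more than $f$ non-loop edges. A single vertex is never heavy. For a committee $T$, let $G_T$ be the spanning subgraph formed by the edges and loops in $T$. Loops and pairs of parallel edges count as cycles.

**Lemma 9.** *Let $r\ge\lambda_f$ and let $P$ be separated. Then $T$ protects $P$ at radius $r$ if and only if every tree component of $G_T$ has a heavy vertex set.*

*Proof.* Suppose a tree component has a vertex set $S$ that is not heavy. Fail all non-loop edges with both ends in $S$. There are at most $f$ of them, and exactly $|S|-1$ belong to $T$. No surviving member of $T$ covers a vertex of $S$, and each surviving candidate covers at most one. Thus $|S|$ replacements are needed, but only $|S|-1$ are allowed.

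Conversely, assume the condition and fix $J$ with $|J|\le f$. Since $r\ge\lambda_f$, every vertex is incident with a surviving candidate. We repair each component, with vertex set $S$, using at most as many replacements as it has failed members.

- *The component contains a cycle.* Choose a spanning tree and one further edge or loop, and root the tree at an end of the latter. Assign that edge or loop to the root, and assign every other vertex its parent edge. Each uncovered vertex has lost its own assigned member, so it can be given a replacement.
- *The component is a tree with a surviving edge.* Root it at an end of that edge. The root is covered, and each uncovered vertex has lost its parent edge.
- *The component is a tree whose $|S|-1$ edges all fail.* Since $S$ is heavy, some non-loop edge inside $S$ survives. Use it to cover two vertices, and cover the other $|S|-2$ individually. ∎

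**Theorem 10.** *In every dimension and for every $f$, FTS has a polynomial-time $\alpha$-approximation.*

*Proof.* For each voter–candidate distance $r\ge\lambda_f$, choose a maximal separated set and test the condition of Lemma 9. The test succeeds at $r=\sigma_f(T)$, and success at any $r$ implies $\sigma_f(T)\le\alpha r$. The smallest successful $r$ therefore satisfies $r\le\sigma_f(T)\le\alpha r$. ∎

### 3.4 Optimal Fault-Tolerant Committee

We give two kinds of algorithms. The first reaches the ratio $\alpha$ in every dimension. The second gives approximation schemes in fixed dimension.

#### 3.4.1 Reaching the ratio $1+\sqrt3$

A *packing* is a family of pairwise disjoint heavy sets.

**Lemma 11.** *Let $r\ge\lambda_f$ and let $P$ be a maximal separated set. A packing of $\pi$ sets yields, in polynomial time, a committee $T$ with $|T|\le|P|-\pi$ and $\sigma_f(T)\le\alpha r$. If $r\ge\mathrm{opt}_f$, then $|P|\le2k$ and there is a packing of at least $|P|-k$ sets.*

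*Proof.* Take a spanning tree of each set in the packing. By Lemma 9, applied to the union of the sets, these edges protect that union at radius $r$. Add the other vertices of $P$ one at a time using Lemma 1(b). The result has at most $|P|-\pi$ members and protects $P$ at radius $r$.

Now let $r\ge\mathrm{opt}_f$, and let $T^*$ be optimal. It covers $P$, so $|P|\le2k$. A component of $G_{T^*}$ on $s$ vertices has at least $s$ edges unless it is a tree, in which case it has $s-1$. So there are at least $|P|-k$ tree components. They are heavy by Lemma 9. ∎

**Theorem 12.** *In every dimension and for every $f$, a committee $T$ with $\sigma_f(T)\le\alpha\,\mathrm{opt}_f$ can be computed*

(a) *with $|T|\le k$, in time $9^k(n+m+d)^{O(1)}$;*

(b) *with $|T|\le\lfloor4k/3\rfloor$, in polynomial time.*

*Proof.* Try every voter–candidate distance $r\ge\lambda_f$, skipping it if $|P|>2k$. Return the committee of Lemma 11 for the smallest $r$ that meets the size bound. It suffices to show that $r=\mathrm{opt}_f$ meets it.

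For (a), compute a maximum packing by dynamic programming over the subsets of $P$. This examines $3^{|P|}\le9^k$ pairs of nested subsets.

For (b), first find a maximum family of disjoint heavy pairs by matching, and let $\mu$ be its size. Among the unmatched vertices, greedily choose a maximal family of disjoint heavy triples, and let $\tau$ be its size.

Suppose the packing guaranteed by Lemma 11 has $a$ pairs, $b$ triples and $c$ larger sets. Then
$$k\ge|P|-a-b-c\ge a+2b+3c .$$
We have $\mu\ge a$, and each of the $a$ pairs contains a matched vertex. So at most $2\mu-a$ of the $b$ triples contain a matched vertex. Each of the others meets one of our $\tau$ triples. Hence $b\le2\mu-a+3\tau$, which gives
$$\mu+\tau\ge\frac{a+b+\mu}3\ge\frac{2a+b}3 .$$
Our committee therefore has size at most
$$|P|-\mu-\tau\le k+a+b+c-\frac{2a+b}{3}=k+\frac{a+2b+3c}{3}\le\frac{4k}3.\qquad∎$$

#### 3.4.2 Bicriterion EPTASs with a guarantee for every voter

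Fix $d$ and $\varepsilon\in(0,1]$. The algorithm of Theorem 2 detects and solves the case $\mathrm{opt}_f=0$. Otherwise, try every positive voter–candidate distance $r\ge\lambda_f$, and scale so that $r=1$. The score bounds below hold for every such guess. We prove the size bounds for the guess $r=\mathrm{opt}_f$, and return the result for the smallest guess that meets them. Let $T^*$ be an optimal committee.

Partition space into cubical *cells* of diameter $\varepsilon$, and let $C_a$ be the set of candidates in cell $a$. A voter *sees* $a$ if some candidate of $C_a$ is within distance 1 of it. The *profile* of a committee $T$ is the vector $t_a=|T\cap C_a|$, and its size is $\sum_at_a$. A set $Z$ of cells is *killable* if $\sum_{a\in Z}|C_a|\le f$. Since $\lambda_f\le1$, every voter sees a cell outside any given killable set.

A profile is *feasible for $X\subseteq V$* if, for every killable $Z$, there is a set $Y$ of nonempty cells with the following properties:

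- $Y\cap Z=\emptyset$ and $|Y|\le\sum_{a\in Z}t_a$;
- every voter of $X$ sees a cell of $Y$, or a cell $a\notin Z$ with $t_a>0$.

**Lemma 13.** *A committee whose profile is feasible for $X$ protects $X$ at radius $1+\varepsilon$. If the voters of $X$ see $M$ cells in total, then a smallest feasible profile supported on these cells can be found in time $2^{O(M)}(n+m)^{O(1)}$. For the correct guess, its size is at most $|T^*\cap N(X)|$, where $N(X)$ is taken at radius 1.*

*Proof.* Given $J$, let $Z$ consist of the nonempty cells whose candidates all fail. If an occupied cell outside $Z$ loses all its members, replace one of them within that cell. Use the seats lost in $Z$ to place a survivor in each cell of $Y$. A voter that sees a cell is within $1+\varepsilon$ of all its candidates, which proves the first claim.

The profile with one member in each of the $M$ cells is feasible, with $Y=\emptyset$. So it suffices to enumerate the at most $\binom{2M}M\le4^M$ profiles of size at most $M$. Each is tested using at most $4^M$ pairs $(Z,Y)$.

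Finally, $T^*\cap N(X)$ protects $X$ at radius 1 by Lemma 1(c). Its profile is supported on the $M$ cells. It is also feasible: fail all candidates in $Z$, and let $Y$ be the cells of the replacement. ∎

**Theorem 14.** *For fixed $d$, every $f$, and $\varepsilon\in(0,1]$, one can compute either of the following.*

(a) *In time $2^{O(\varepsilon^{-2d})}(n+m)^{O(1)}$, a committee of size at most $k$ that simultaneously protects at least $(1-\varepsilon)n$ voters at radius $(1+\varepsilon)\mathrm{opt}_f$ and all other voters at radius $(3+\varepsilon)\mathrm{opt}_f$.*

(b) *In time $2^{O(\varepsilon^{-d(d+2)})}(n+m)^{O(1)}$, a committee $T$ of size at most $(1+\varepsilon)k$ with $\sigma_f(T)\le(1+\varepsilon)\mathrm{opt}_f$.*

*Proof.* For an integer $h$ and a shift $s\in\{0,\dots,h-1\}$, the hyperplanes $x_i\equiv s\pmod h$ divide space into boxes. For an integer $j$, any point is within $j$ of these hyperplanes for at most $(2j+1)d$ shifts. Call a voter a *boundary voter* if it is within 2 of a hyperplane, and *interior* otherwise.

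Let $X_B$ be the interior voters of box $B$. The cells they see lie inside $B$, and there are $O((h/\varepsilon)^d)$ of them. Apply Lemma 13 to each nonempty $X_B$, obtaining a profile $t^B$ and a committee $T_B$ with that profile. These committees are disjoint, and so are the sets $N(X_B)$.

(a) Take $h=\lceil5d/\varepsilon\rceil$ and a shift with at most $\varepsilon n$ boundary voters. Let $X=\bigcup_BX_B$. Choose a maximal set $W$ of voters that are more than 2 from $X$ and from one another. Start with $\bigcup_BT_B$, and apply Lemma 1(b) to each $w\in W$.

The result protects $X$ at radius $1+\varepsilon$ and $W$ at radius 1. Every voter is within 2 of $X\cup W$, which gives the bound $3+\varepsilon$. The sets $N(X_B)$ and $N(\{w\})$ are pairwise disjoint, and $T^*$ meets each $N(\{w\})$. Hence the size is at most $|T^*|\le k$.

(b) Let $A$ be a maximal set of voters with pairwise distances greater than 2. Then $|A|\le k$. Let $K=O(\varepsilon^{-d})$ bound the number of cells that meet a ball of radius 3, and take $h=\lceil9dK/\varepsilon\rceil$.

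For some shift, at most $\varepsilon k/K$ voters of $A$ are within 4 of a hyperplane. Every boundary voter is within 2 of one of them. So the boundary voters see at most $\varepsilon k$ cells in total.

Start with the profile $\sum_Bt^B$, whose size is at most $k$. Add one member to each unoccupied cell seen by a boundary voter. The resulting profile has size at most $(1+\varepsilon)k$.

This profile is feasible for $V$. Given a killable $Z$, every boundary voter sees an occupied cell outside $Z$. For the interior voters, take the union of the sets $Y$ supplied by the boxes. Its size is at most $\sum_B\sum_{a\in Z}t^B_a$, as required. Lemma 13 now gives the score bound.

In both parts, the running time follows by substituting $h$ into $M=O((h/\varepsilon)^d)$. ∎
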